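\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\no}{\mathbf{n}}
\newcommand{\ta}{\mathbf{t}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Ev}{E_{\mathrm{vol}}}
\newcommand{\Err}{\mathrm{Err}_\eps}
\newcommand{\jump}[1]{[\![#1]\!]}
\renewcommand{\div}{\operatorname{div}}
\allowdisplaybreaks[4]

\begin{document}

\title[Optimal rates for a Navier--Stokes/Allen--Cahn system]
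{The sharp interface limit of a Navier--Stokes/Allen--Cahn system with
different viscosities and small mobility: Optimal rates by a corrected
relative energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Navier--Stokes/Allen--Cahn system with interface width $\eps$,
mobility $m$ and phase-dependent viscosity in a bounded domain of dimension two
or three. We prove an error estimate between its weak solutions and a smooth
two-phase flow with surface tension. The estimate is uniform for
$\eps^2\le m\lesssim 1$ and holds for general finite-energy data. It yields
convergence to the classical two-phase Navier--Stokes problem with different
viscosities whenever $\eps^2\ll m\ll 1$. For well-prepared data and
$m=\eps^\beta$, the error has exact order $m+\eps^2/m$, provided the flow
stretches the interface somewhere. Here $0<\beta<2$ in two dimensions and
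$0<\beta<19/10$ in three. In particular, $m=\eps$ gives the best possible rate
$\eps$. The best rate previously known was $\eps^{2/3}$, for equal viscosities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
A phase-field model for two immiscible fluids contains two parameters that the
underlying free boundary problem does not have: the width $\eps$ of the
transition layer and the mobility $m$. To use such a model as an approximation,
one needs to know for which mobilities it converges as $\eps\to0$, and which
mobility makes the error smallest. We study these questions for the
Navier--Stokes/Allen--Cahn system of \cite{LiuShen,JLL}.

For constant mobility, the limiting interface moves with the sum of the fluid
velocity and its mean curvature. Hensel and Liu \cite{HL} proved this for
$d\in\{2,3\}$ and equal viscosities, with rate $\eps$, by extending the relative
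energy method of Fischer, Laux and Simon \cite{FLS}. Their theorem is our
starting point. Different viscosities have so far been reached through asymptotic
expansions and spectral estimates. Following the work of Abels and Liu \cite{AL}
on the Stokes case, this was done by Abels and Fei \cite{AF} for $d=2$, and
recently by Abels, Fei, Liu and Moser \cite{AFLM} for $d=3$. These results
control stronger norms than ours, but the initial data must agree with an
approximate solution to high order in $\eps$. We also mention \cite{AMu} for a
mass-conserving model and \cite{LT} for global convergence to a Brakke-type flow
in the plane.

To obtain the classical two-phase problem, in which the interface is only
transported, the mobility has to vanish. It must not vanish too fast: for
$m=\eps^\beta$ with $\beta>2$, see the non-convergence result in \cite{A}.
Abels, Fischer and Moser \cite{AFM} treated $0<\beta<2$ for $d\in\{2,3\}$ and
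equal viscosities, and noted that their argument can be pushed to
$m\gtrsim\eps^2|\log\eps|^3$. Their error bound is $m+\eps/\sqrt m$. Its
smallest value is $\eps^{2/3}$, attained at $m=\eps^{2/3}$. For different
viscosities, the only result we know of is due to Abels, Fei and Moser
\cite{AFeM}. It concerns $d=2$, $m=\sqrt\eps$ and short times.

The present paper goes beyond these results in three respects.
\begin{itemize}[leftmargin=0.7cm]
\item We prove convergence for different viscosities, for $d\in\{2,3\}$ and all
mobilities $\eps^2\ll m\ll1$, on any time interval on which the limit is smooth.
Constant mobility is covered by the same estimate, for general data.
\item We replace $\eps/\sqrt m$ in the error bound by its square $\eps^2/m$.
The choice $m=\eps$ then gives first-order convergence.
\item We prove matching lower bounds.
\end{itemize}
For $d=3$ the last two points require $\beta<19/10$. In the remaining range
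$19/10\le\beta<2$ we only obtain the rate $\eps/\sqrt m$. As in \cite{HL,AFM},
the densities are equal and the interface stays away from the boundary. Unlike
\cite{HL}, we take the limit solution to be smooth and do not count derivatives.

The proof adds two correctors to the relative energy of \cite{FLS,HL}. The first
moves the kink of the limiting velocity to the position of the diffuse
interface. The idea of compensating a viscosity jump by a vector field built from
a mollified height function is due to Fischer and Hensel \cite{FH}, who used it
for weak-strong uniqueness. Our field is given by a different, explicit formula,
based on a regularized distance in the manner of Lieberman \cite{Lie}. It
resolves the diffuse layer and is uniformly Lipschitz.

The second corrector concerns the stretching of the transition profile by the
flow. This term was identified as the critical one in \cite{AFM}, where it is
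estimated by approximating the interface by a graph and using the dissipation.
We use these two ideas as well. The new point is that stretching produces a
dissipation of order $\eps^2/m$ which cancels the leading part of the critical
term. The cancellation appears in the time derivative of a weighted second moment
of the profile. For Cahn--Hilliard dynamics, the optimal choice of the mobility
has been studied formally and numerically in \cite{Mag,DSB}.

\subsection{The phase-field model and its sharp interface limit}
Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded smooth domain. Let $W$ be
smooth, even and positive on $(-1,1)$, with $W(\pm1)=W'(\pm1)=0<W''(\pm1)$. Let
$\nu\in C^1([-1,1])$ be positive. We write $Dv$ for the symmetric part of
$\nabla v=(\partial_jv_i)_{ij}$. The phase-field model in $\Omega\times(0,T)$ is
\begin{subequations}\label{eq:NSAC}
\begin{align}
\partial_tv_\eps+(v_\eps\cdot\nabla)v_\eps
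&=\div\big(2\nu(\varphi_\eps)Dv_\eps\big)-\nabla\pi_\eps
-\div(\eps\nabla\varphi_\eps\otimes\nabla\varphi_\eps),\\
\div v_\eps&=0,\\
\partial_t\varphi_\eps+v_\eps\cdot\nabla\varphi_\eps&=-\frac m\eps H_\eps,
\qquad H_\eps:=-\eps\Delta\varphi_\eps+\frac1\eps W'(\varphi_\eps),\label{eq:AC}
\end{align}
\end{subequations}
with $(\varphi_\eps,v_\eps)=(-1,0)$ on $\partial\Omega$. We set
\[
\omega:=\sqrt{2W},\qquad c_0:=\int_{-1}^1\omega(\sigma)\,d\sigma,\qquad
\psi_\eps:=\int_{-1}^{\varphi_\eps}\omega(\sigma)\,d\sigma .
\]

In the limit model, $\chi(\cdot,t)$ is the indicator of an open set
$\Omega_+(t)\Subset\Omega$ with boundary $\II(t)$ and inner unit normal
$\no_\II$. The normal speed $V_\II$ and the mean curvature $H_\II$ refer to this
normal. With $\nu_\chi:=\nu(2\chi-1)$ and a parameter $m_0\ge0$, the equations are
\begin{subequations}\label{eq:limit}
\begin{align}
\partial_tv+(v\cdot\nabla)v&=\div(2\nu_\chi Dv)-\nabla\pi,\quad\div v=0
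&&\text{in }\Omega\setminus\II(t),\\
\jump v&=0,\quad-\jump{2\nu_\chi Dv-\pi\mathrm{Id}}\no_\II=c_0H_\II\no_\II
&&\text{on }\II(t),\label{eq:jump}\\
V_\II&=v\cdot\no_\II+m_0H_\II&&\text{on }\II(t),\label{eq:V}
\end{align}
\end{subequations}
with $v=0$ on $\partial\Omega$. Here $\jump{\cdot}$ is the trace from $\Omega_+$
minus the trace from outside. The classical two-phase problem is the case $m_0=0$.

\section{Main result}

We measure the error by the two functionals of \cite{FLS,HL},
\begin{align}
E&:=\int_\Omega\frac12|v_\eps-v|^2+\frac\eps2|\nabla\varphi_\eps|^2
+\frac1\eps W(\varphi_\eps)-\xi\cdot\nabla\psi_\eps\,dx,\\
\Ev&:=\int_\Omega|\psi_\eps-c_0\chi|\,|\vartheta|\,dx .
\end{align}
The field $\xi$ extends $\no_\II$, and $|\vartheta|$ is a truncated distance to
$\II$. Both depend only on the limit solution and are fixed in
Subsection~\ref{sub:def}.

\begin{theorem}[Error estimates for general initial data]\label{thm}
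Let $m_0\ge0$ and let $(\chi,v)$ be a strong solution of \eqref{eq:limit} on
$[0,T]$ in the sense of Definition~\ref{def:strong}. Fix $M\ge1$ and
$p\in(2,\infty)$, with $p\le6$ if $d=3$. There is a constant
$C=C(\Omega,W,\nu,m_0,\chi,v,T,M,p)$ with the following property.

Let $\eps\in(0,1)$ and $m\in[\eps^2,M]$, and let $(\varphi_\eps,v_\eps)$ be a
weak solution of \eqref{eq:NSAC} in the sense of Definition~\ref{def:weak}. Put
\[
\kappa:=\frac{\eps^2}m,\qquad
\ell_0^2:=E(0)+\Ev(0)+\eps^2+|m-m_0|^2+\kappa^2 .
\]
Then
\begin{equation}\label{eq:main1}
E(t)+\Ev(t)\le C(\ell_0^2+\kappa)\qquad\text{for a.e.\ }t\in(0,T).
\end{equation}
If in addition
\begin{equation}\label{eq:cond}
C\kappa^p\ell_0^{p-2}\le\eps,
\end{equation}
then
\begin{equation}\label{eq:main2}
E(t)+\Ev(t)\le C\ell_0^2\qquad\text{for a.e.\ }t\in(0,T).
\end{equation}
If $\nu$ is constant, the same two statements hold for
$\int_0^T\!\int_\Omega|\nabla(v_\eps-v)|^2\,dx\,dt$.
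\end{theorem}

For $m\ge\eps^{3/2}$, the estimate \eqref{eq:main2} holds for all data, with a
larger constant. Indeed, if \eqref{eq:cond} fails for $p=4$, then
$C\ell_0^2\ge1\ge\kappa$, and \eqref{eq:main1} suffices. The setting of \cite{HL}
is $m=m_0=1$ and $\nu\equiv1$.

We call the data \emph{well-prepared} if $E(0)+\Ev(0)\le C_0\eps^2$ with $C_0$
independent of $\eps$. Such data are obtained by taking
$v_\eps(\cdot,0)=v(\cdot,0)$ and placing the optimal profile along $\II(0)$; see
\cite{FLS} and \cite[Theorem~1.1]{AFM}. Let
\[
\Err:=\operatorname*{ess\,sup}_{t\in(0,T)}
\Big(\|v_\eps-v\|_{L^2(\Omega)}+\|\psi_\eps-c_0\chi\|_{L^1(\Omega)}\Big).
\]

\begin{corollary}[Optimal rates for well-prepared initial data]\label{cor}
Consider weak solutions with well-prepared data. For all small $\eps$ the
following holds, with $c,C>0$ independent of $\eps$.
\begin{enumerate}[label=\roman*),leftmargin=0.8cm]
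\item For every mobility, $\Err\ge c\eps$. If $m=m_0>0$, then $\Err\le C\eps$.
\item If $m_0=0$ and $\eps^2\le m\le1$, then $\Err\le C(m+\eps/\sqrt m)$. In
particular, $\Err\to0$ whenever $m\to0$ and $m/\eps^2\to\infty$.
\item Let $m_0=0$ and $m=\eps^\beta$, where $0<\beta<2$ if $d=2$ and
$0<\beta<\frac{19}{10}$ if $d=3$. Then
\[
\Err\le C\eps^{\min\{\beta,2-\beta\}} .
\]
If $\beta\le1$, or if the surface divergence $\div_\II v$ does not vanish
identically in space and time, then also
$\Err\ge c\,\eps^{\min\{\beta,2-\beta\}}$.
\end{enumerate}
\end{corollary}

Section~\ref{sec:energy} describes what the error functionals control on each
line normal to the interface. The two correctors are constructed in
Section~\ref{sec:corr}. Sections~\ref{sec:evol} and~\ref{sec:vol} estimate the
growth of the functionals, and Section~\ref{sec:proof} closes the argument. We
first specify the notions of solution.

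\begin{definition}[Weak solutions of the phase-field model]\label{def:weak}
Let $v_\eps(\cdot,0)\in L^2_\sigma(\Omega)$ and
$\varphi_\eps(\cdot,0)\in-1+H^1_0(\Omega)$. A pair $(\varphi_\eps,v_\eps)$ is a
\emph{weak solution} of \eqref{eq:NSAC} with these data if the following holds.
\begin{enumerate}[label=\roman*),leftmargin=0.8cm]
\item We have $v_\eps\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1_0)$, $\div v_\eps=0$,
$|\varphi_\eps|\le1$, and
\[
\varphi_\eps+1\in L^\infty(0,T;H^1_0)\cap L^2(0,T;H^2)\cap W^{1,1}(0,T;L^2).
\]
The function $\varphi_\eps$ attains its initial value and satisfies
\eqref{eq:AC} a.e.
\item For every solenoidal $X\in W^{1,1}(0,T;L^2)\cap L^\infty(0,T;W^{1,\infty})$
vanishing on $\partial\Omega$ and a.e.\ $t$,
\begin{equation}\label{eq:weakmom}
\begin{aligned}
\Big[\int_\Omega v_\eps\cdot X\Big]_0^t=\int_0^t\!\!\int_\Omega
&v_\eps\cdot\big(\partial_tX+(v_\eps\cdot\nabla)X\big)
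-2\nu(\varphi_\eps)Dv_\eps:DX\\
&+\eps\nabla\varphi_\eps\otimes\nabla\varphi_\eps:\nabla X .
\end{aligned}
\end{equation}
\item For a.e.\ $t$,
\begin{equation}\label{eq:energy}
\Big[\int_\Omega\frac{|v_\eps|^2}2+\frac\eps2|\nabla\varphi_\eps|^2
+\frac{W(\varphi_\eps)}\eps\Big]_0^t
+\int_0^t\!\!\int_\Omega2\nu(\varphi_\eps)|Dv_\eps|^2+\frac m\eps H_\eps^2\le0 .
\end{equation}
\end{enumerate}
\end{definition}

By density, it is enough to require \eqref{eq:weakmom} for smooth solenoidal
fields with compact support in space. On existence, see \cite{JLL} and
\cite[Remark~1.2]{AFM}.

\begin{definition}[Strong solutions of the limit model]\label{def:strong}
A pair $(\chi,v)$ is a \emph{strong solution} on $[0,T]$ if
$(\II(t))_{t\in[0,T]}$ is a smoothly evolving, nonempty, closed hypersurface in
$\Omega$, if $v$ and a pressure $\pi$ are smooth on the closure of each of the
two space-time phases, and if \eqref{eq:limit} holds pointwise.
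\end{definition}

For the local theory of \eqref{eq:limit} we refer to \cite{PS} if $m_0=0$ and to
\cite{AMo,HL} if $m_0>0$.

\section{The relative energy functional}\label{sec:energy}

From now on, $c$ and $C$ denote positive constants depending only on the
quantities listed in Theorem~\ref{thm}, and $f=O(g)$ means $|f|\le Cg$. We write
$\|\cdot\|$ for the norm of $L^2(\Omega)$. We abbreviate $\varphi=\varphi_\eps$
and $\psi=\psi_\eps$, and $\omega$ stands for $\omega(\varphi)$ in expressions on
$\Omega$.

\subsection{Definition of the relative energy functional}\label{sub:def}
Let $s$ be the signed distance to $\II(t)$, positive in $\Omega_+(t)$. Near
$\II(t)$ put $\no:=\nabla s$ and $\Pi:=\mathrm{Id}-\no\otimes\no$. Parametrize
$\II(t)$ smoothly over $\Sigma:=\II(0)$ by maps $\Psi_0(\cdot,t)$. Fix
$\delta\in(0,\frac14]$ so small that, for all $t$,
\[
\Psi(y,s,t):=\Psi_0(y,t)+s\,\no_\II(\Psi_0(y,t),t)
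\]
maps $\Sigma\times[-2\delta,2\delta]$ diffeomorphically onto the closure of the
tube $\UU:=\{|s|<2\delta\}\Subset\Omega$. We also require that the sets
$B_\lambda(y):=\{y'\in\Sigma:|y-y'|<\lambda\}$, $\lambda\le4\delta$, are
uniformly bi-Lipschitz to flat balls of radius $\lambda$. The associated maximal
operator $\MM f:=\sup_{\lambda\le4\delta}\fint_{B_\lambda}|f|$ is bounded on
$L^2(\Sigma)$ and of weak type $(1,1)$.

We use $(y,s)$ as coordinates on $\UU$, with $dx=J\,dy\,ds$, and call the segments
$y=\mathrm{const}$ \emph{rays}. Integrals in $s$ are over $(-2\delta,2\delta)$.
Functions on $\Sigma$ or $\II(t)$ are extended constantly along rays. Note that
$\partial_y\Psi\perp\no$.

Choose smooth even cutoffs $\zeta,\eta\colon\R\to[0,1]$ as follows. The function
$\zeta$ has compact support in $(-2\delta,2\delta)$ and equals $1$ on
$[-\delta,\delta]$. The function $\eta$ has compact support in $(-\delta,\delta)$,
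and $cs^2\le1-\eta(s)\le Cs^2$ on that interval. Let $\vartheta$ be smooth, odd
and nonincreasing, with $\vartheta'(0)<0$ and $\vartheta=-1$ on $[\delta,\infty)$.
We evaluate all three functions at $s$, and we define $\xi:=\eta\no$. Set
\begin{gather*}
q:=\eps\nabla\varphi-\omega\xi,\qquad
e:=\frac\eps2|\nabla\varphi|^2+\frac{W(\varphi)}\eps-\xi\cdot\nabla\psi
=\frac{|q|^2+(1-\eta^2)\omega^2}{2\eps},\\
F:=\eps^2+\int_\Omega e\,dx+\Ev,\qquad
\HH:=H_\eps+\omega\div\xi,\qquad\DD:=\frac m\eps\int_\Omega\HH^2\,dx .
\end{gather*}

On $\II(t)$ we introduce the smooth quantities
\begin{gather*}
b:=\Delta s=-H_\II,\qquad a:=\no\cdot(Dv)\no=-\div_\II v,\\
\ta:=2\nu_\chi\Pi(Dv)\no,\qquad\mathbb M:=2\Pi(Dv)\Pi-2a\Pi .
\end{gather*}
Their values from the two sides agree, by \eqref{eq:jump} and $\div v=0$. Recall
that $\partial_ts=-V_\II$ is constant along rays. Hence \eqref{eq:V} and a Taylor
expansion on either side of $\II(t)$ give, in $\UU$,
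\begin{align}
\partial_ts+v\cdot\no&=m_0b+as+r,\qquad|r|+|\nabla r|\le C|s|,\label{eq:transp}\\
2Dv&=\nu_\chi^{-1}(\ta\otimes\no+\no\otimes\ta)+2a\,\mathrm{Id}+\mathbb M+O(|s|).
\label{eq:Dv}
\end{align}

Finally, $\theta$ denotes the optimal profile, given by $\theta'=\omega(\theta)$
and $\theta(0)=0$. The function $\omega$ is smooth on $[-1,1]$ and comparable to
$1-|\sigma|$, and $\omega'(1)<0$. Thus $\theta$ is odd, and both $\theta'(\rho)$
and $1-|\theta(\rho)|$ lie between $c\exp(-C|\rho|)$ and $C\exp(-c|\rho|)$.

\subsection{Coercivity properties of the relative energy functional}
We work at a fixed time. The definitions imply the pointwise bounds
\begin{align}
\eps^{-1}|q|^2+\vartheta^2\big(\eps|\nabla\varphi|^2+\eps^{-1}\omega^2\big)
&\le Ce&&\text{in }\Omega,\label{eq:c1}\\
\eps|\Pi\nabla\varphi|^2+\eps^{-1}(\eps\partial_s\varphi-\omega)^2
&\le Ce&&\text{in }\UU,\label{eq:c2}\\
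\omega^2+|\varphi-(2\chi-1)|^2&\le C|\psi-c_0\chi|&&\text{in }\Omega.\label{eq:c3}
\end{align}
Moreover, $\int_\Omega\eps|\nabla\varphi|^2+\eps^{-1}\omega^2\le C(1+F)$, since
$\int_\Omega\xi\cdot\nabla\psi=-\int_\Omega\psi\div\xi$ is bounded. We define the
\emph{excess} and the \emph{height} of a ray by
\[
k(y):=\eps^2+\int e+|\psi-c_0\chi||\vartheta|\,ds,\qquad
h(y):=-\frac1{c_0}\int\zeta\,(\psi-c_0\chi)\,ds .
\]
Then $\int_\Sigma k\le CF$. For a function $u$ on $\Omega$ let
$u^*(y):=\sup_s|u(y,s)|$.

\begin{lemma}\label{lem:rays}
For a.e.\ $y\in\Sigma$,
\begin{gather}
\int\eps|\nabla\varphi|^2+\frac{\omega^2}\eps\,ds\le C(1+k),\qquad
|h|+\int|\psi-c_0\chi|\,ds\le C\min\{1,\sqrt k\},\label{eq:r1}\\
|\nabla h|+\int\omega\sqrt{e/\eps}\,ds\le C(\sqrt k+k).\label{eq:r2}
\end{gather}
Furthermore, $\|\psi-c_0\chi\|_{L^1(\Omega)}\le C\sqrt F$, and for
$u\in H^1_0(\Omega)$,
\begin{equation}\label{eq:r3}
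\|u^*\|_{L^4(\Sigma)}\le C\|\nabla u\|,\qquad
\int_\Omega|\psi-c_0\chi||u|\le C\sqrt F\,\|\nabla u\| .
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from $\int\eta\partial_s\psi\,ds=-\int\eta'\psi\,ds\le C$.
For the second, split the integral at $|s|=\sqrt k$. By \eqref{eq:c2},
$|\nabla h|\le C\int\omega|\Pi\nabla\varphi|\,ds\le C\int\omega\sqrt{e/\eps}\,ds$.
The last integral is at most $C\sqrt{(1+k)k}$, which proves \eqref{eq:r2}. Next,
$(u^*)^4\le C\int|u|^4+|u|^3|\nabla u|\,ds$, so the embedding $H^1\subset L^6$
gives the bound on $u^*$. The other two estimates follow in $\UU$ from
\eqref{eq:r1}. Outside $\UU$ they follow from
$\int_{\Omega\setminus\UU}|\psi-c_0\chi|^2\le c_0\Ev$.
\end{proof}

On a ray of small excess, $\varphi$ is close to the optimal profile centered at
$h$.

\begin{lemma}\label{lem:profile}
Put $\rho:=(s-h)/\eps$ and
$j:=|\varphi-\theta(\rho)|+|\eps\partial_s\varphi-\omega|$. There is a constant
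$k_0\in(0,1)$ such that
\[
\frac1\eps\int j^2\,ds\le Ck\qquad\text{for a.e.\ $y$ with }k(y)\le k_0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:c2}, only $\varphi-\theta(\rho)$ has to be considered. If
$\varphi(y,\cdot)$ has no zero in $[-\frac\delta2,\frac\delta2]$, then
$|\psi-c_0\chi|\ge c_0/2$ on one half of this interval, so that $k\ge c$. For
small $k_0$ there is therefore such a zero $s_0$.

The function $f(z):=\varphi(y,s_0+\eps z)-\theta(z)$ solves $f'=\mu f+f_1$ with
$f(0)=0$. Here $\|f_1\|_{L^2}^2\le Ck$ by \eqref{eq:c2}, and $\mu$ is the mean of
$\omega'$ between $\theta$ and $\theta+f$. Choose $\sigma_0,z_0>0$ with
$\omega'\le-c$ on $[1-2\sigma_0,1]$ and $\theta(z_0)=1-\sigma_0$. As long as
$|f|\le\sigma_0$, we have $\mu\le C$ on $[0,z_0]$ and $\mu\le-c$ beyond $z_0$.
Hence
\[
|f(z)|\le C\int_0^z\exp(-c(z-z'))\,|f_1(z')|\,dz'\le C\sqrt k .
\]
For small $k_0$, the bound $|f|\le\sigma_0$ thus persists up to the end of the
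ray. The case $z<0$ is symmetric. Young's convolution inequality gives
$\|f\|_{L^2}^2\le Ck$.

It remains to compare $s_0$ with $h$. If we replace $\varphi$ by
$\theta((s-s_0)/\eps)$ in the definition of $h$, the error is at most
$C\eps\int\theta'|f|+f^2\,dz\le C\eps\sqrt k$. If we then drop $\zeta$ and
integrate over $\R$, the error is at most $C\exp(-c/\eps)\le C\eps\sqrt k$. The
resulting value is $s_0$, because $W$ is even. Hence $|h-s_0|\le C\eps\sqrt k$,
and the claim follows.
\end{proof}

\subsection{First variation}
For a Lipschitz function $f$ on $\UU$ define
\[
L[f]:=\frac1\eps\int_\UU\omega\,q\cdot\nabla(\eta f)+\omega^2\eta\eta'f\,dx .
\]
Since $|\eta'|\le C|s|$, the bound \eqref{eq:c1} gives
\begin{equation}\label{eq:L1}
|L[f]|\le C\sqrt F\Big(\int_\UU\frac{\omega^2}\eps\big(f^2+|\nabla f|^2\big)\Big)^{1/2}.
\end{equation}
Let $N\colon\Sigma\to[0,C]$ satisfy $\int_\Sigma N^2\le CF$. By \eqref{eq:c1} and
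\eqref{eq:r1},
\begin{equation}\label{eq:L2}
\int_\UU\frac{\omega^2}\eps(s^2+N^2)\le CF .
\end{equation}
Thus $L[f]=O(F)$ whenever $|f|+|\nabla f|\le C(|s|+N)$. The next lemma shows that,
up to $O(F)$, only the normal component of a variation matters.

\begin{lemma}\label{lem:var}
Let $\varphi\in H^2(\Omega)$, and let $X$ be a Lipschitz field vanishing on
$\partial\Omega$. Then
\begin{gather}
\int_\Omega\HH\,X\cdot\nabla\varphi=L[X\cdot\no]+O(\|\nabla X\|_{L^\infty}F),
\qquad\int_\Omega\partial_t\xi\cdot\nabla\psi=L[\partial_ts],\label{eq:var}\\
\frac m\eps\int_\Omega\HH\,\omega\div\xi=mL[b]+O\big(F+\sqrt{m\DD F}\big).
\label{eq:curv}
\end{gather}
Moreover, the field $X_0:=\zeta b\no$ satisfies
\begin{equation}\label{eq:X0}
\omega\div\xi=\eps X_0\cdot\nabla\varphi+O(\sqrt{\eps e}).
\end{equation}
\end{lemma}

\begin{proof}
Integration by parts gives
\begin{equation}\label{eq:stress}
\int_\Omega H_\eps X\cdot\nabla\varphi
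=\int_\Omega\eps\nabla\varphi\otimes\nabla\varphi:\nabla X
-\Big(\frac\eps2|\nabla\varphi|^2+\frac{W(\varphi)}\eps\Big)\div X .
\end{equation}
The field $\div(\xi\otimes X-X\otimes\xi)$ is solenoidal and compactly supported,
hence orthogonal to $\nabla\psi$. This means that
\[
\int_\Omega(\div\xi)X\cdot\nabla\psi=\int_\Omega\nabla\psi\cdot
\big(\xi\div X+(X\cdot\nabla)\xi-(\xi\cdot\nabla)X\big).
\]
Adding the two identities, we get
\[
\int_\Omega\HH\,X\cdot\nabla\varphi=\int_\Omega-e\div X
+\nabla\varphi\cdot(q\cdot\nabla)X+\omega\nabla\varphi\cdot(X\cdot\nabla)\xi .
\]
Insert $\eps\nabla\varphi=q+\omega\xi$. Since $\nabla\xi$ is symmetric, the terms
linear in $q$ add up to $\eps^{-1}\omega\,q\cdot\nabla(X\cdot\xi)$. Also
$\xi\cdot(X\cdot\nabla)\xi=\eta\eta'X\cdot\no$. The rest is $O(|\nabla X|e)$,
which proves the first formula in \eqref{eq:var}. The second follows from
$\partial_t\xi=\nabla(\eta\partial_ts)$ and $\no\cdot\nabla\partial_ts=0$.

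In $\UU$ we have
$\omega\div\xi-\eps X_0\cdot\nabla\varphi
=\omega(\eta'+\eta(\Delta s-b))-\zeta b\,q\cdot\no$, so \eqref{eq:c1} gives
\eqref{eq:X0}. Finally, \eqref{eq:curv} follows from \eqref{eq:X0}, the
Cauchy--Schwarz inequality, and \eqref{eq:var} with $X=X_0$.
\end{proof}

\section{Correctors for the relative energy}\label{sec:corr}

Let $\ell\in C^1([0,T])$ be a length scale with
\begin{equation}\label{eq:ell}
\kappa+|m-m_0|\le\ell\le\delta,\qquad|\ell'|\le1 .
\end{equation}
It will be chosen in Section~\ref{sec:proof}. No constant in
Sections~\ref{sec:corr}--\ref{sec:vol} depends on $\ell$.

\subsection{The corrector for the viscosity}
For $0<\lambda\le4\delta$, we mollify functions on $\Sigma$ by
\[
f_\lambda(y):=\int_\Sigma K_\lambda(y,y')f(y')\,dy',\qquad
K_\lambda(y,y'):=\frac{\zeta(2\delta|y-y'|/\lambda)}
{\int_\Sigma\zeta(2\delta|y-y''|/\lambda)\,dy''} .
\]
The kernel is supported in $\{|y-y'|<\lambda\}$, and its derivatives of order $i$
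in $(y,y',\lambda)$ are $O(\lambda^{1-d-i})$. As it preserves constants,
Poincar\'e's inequality yields
\begin{equation}\label{eq:moll}
|\partial_{y,\lambda}^ih_\lambda(y)|\le C\lambda^{1-i}\fint_{B_\lambda(y)}|\nabla h|
\qquad(i=1,2).
\end{equation}
For $|z|\le3\delta$ put
\[
\lambda(z):=(z^2+\ell^2)^{1/2},\qquad\tilde h(y,z):=h_{\lambda(z)}(y).
\]
Suppose that, at the time considered,
\begin{equation}\label{eq:reg}
\|\tilde h\|_{C^1(\Sigma\times[-3\delta,3\delta])}\le\delta .
\end{equation}
Then the equation $s=z+\tilde h(y,z)$ defines a smooth function $z$ on $\UU$. It is
a regularized distance to the graph of $h_\ell$.

Define $\Phi_\eps,\Phi_0\in C^{1,1}(\R)$ by requiring that they vanish at the
origin together with their first derivatives, and that
\[
\Phi_\eps''(z)=\frac1{\nu(\theta(z/\eps))},\qquad
\Phi_0''(z)=\frac1{\nu(\operatorname{sign}z)} .
\]
The corrector and the corrected velocity error are
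\begin{equation}\label{eq:w}
w:=\div(\Phi\mathbb A),\qquad u:=v_\eps-v-w,
\end{equation}
where the divergence is taken row by row and
\[
\Phi:=\Phi_\eps(z)-\Phi_0(s),\qquad
\mathbb A:=\zeta\,(\ta\otimes\no-\no\otimes\ta).
\]
The field $w$ is Lipschitz and has compact support in $\UU$. It is solenoidal
because $\mathbb A$ is antisymmetric.

\begin{lemma}\label{lem:w}
There is a constant $\gamma\in(0,1)$ such that the following holds at every time
with $F\le\gamma\ell^2$. Condition \eqref{eq:reg} is satisfied with $\delta/2$ on
the right-hand side. There is $N\colon\Sigma\to[\eps,C]$ with
$\int_\Sigma N^2\le CF$ and
\begin{equation}\label{eq:w1}
|w|+|\nabla(w\cdot\no)|\le CN,\qquad|\nabla w|\le C .
\end{equation}
If $\nu$ is constant, then $|\nabla w|\le CN$. Finally, for all solenoidal
$X\in H^1_0(\Omega;\R^d)$,
\begin{equation}\label{eq:w2}
\Big|\int_\Omega\big(2\nu(\varphi)D(v+w)-2\nu_\chi Dv\big):\nabla X\Big|
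\le C\ell\|\nabla X\| .
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1: Bounds for the regularized distance.}
Let
\[
N(y):=\sup_{\ell\le\lambda\le4\delta}\fint_{B_\lambda(y)}(\sqrt k+k)\ \ge\eps .
\]
Since $d\le3$, we have $\fint_{B_\lambda}k\le CF/\ell^2\le C\gamma$ for
$\lambda\ge\ell$. Hence $N\le C\sqrt\gamma$ and $N\le\MM\sqrt k+\min\{C,\MM k\}$.
The maximal inequalities give
\[
\int_\Sigma N^2\le C\int_\Sigma k+4\int_0^C\sigma\,|\{\MM k>\sigma\}|\,d\sigma\le CF .
\]
By \eqref{eq:r1}, \eqref{eq:r2} and \eqref{eq:moll},
\begin{equation}\label{eq:ht}
|\tilde h|+|\partial_{y,z}\tilde h|+\lambda|\partial_{y,z}^2\tilde h|\le CN,
\qquad\lambda=\lambda(z).
\end{equation}
This proves the first claim if $\gamma$ is small. Implicit differentiation now
shows
\begin{equation}\label{eq:z}
|z-s|+|\nabla(z-s)|+\lambda|\nabla^2(z-s)|\le CN .
\end{equation}
Put $\nu_z:=\nu(\theta(z/\eps))$. Where $|s|\ge2|z-s|$, we have
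$|\nu_z-\nu_\chi|\le C\exp(-c|s|/\eps)$. As $\eps\le N$, it follows that
\begin{equation}\label{eq:nuz}
|s||\nu_z-\nu_\chi|\le CN,\qquad\int|\nu_z-\nu_\chi|\,ds\le CN .
\end{equation}

\textit{Step 2: Proof of \eqref{eq:w1}.}
We have $|\Phi_\eps'-\Phi_0'|\le C\eps$ and $|\Phi_\eps'(z)|\le C\lambda$. By
\eqref{eq:z}, the quantities $\Phi$, $\Phi_\eps'(z)-\Phi_0'(s)$ and $\nabla\Phi$
are therefore $O(N)$. Moreover,
\begin{align*}
\nabla^2\Phi&=\frac{\nabla z\otimes\nabla z}{\nu_z}-\frac{\no\otimes\no}{\nu_\chi}
+\Phi_\eps'(z)\nabla^2(z-s)+\big(\Phi_\eps'(z)-\Phi_0'(s)\big)\nabla^2s\\
&=(\nu_z^{-1}-\nu_\chi^{-1})\,\no\otimes\no+O(N).
\end{align*}
Now $w=\mathbb A\nabla\Phi+\Phi\div\mathbb A$ and $\mathbb A\no=\zeta\ta$. Hence
$w=O(N)$ and
\begin{equation}\label{eq:gradw}
\nabla w=\zeta\,(\nu_z^{-1}-\nu_\chi^{-1})\,\ta\otimes\no+O(N).
\end{equation}
Since $\ta\cdot\no=0$, this proves \eqref{eq:w1}. It also proves the claim for
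constant $\nu$.

\textit{Step 3: Replacing $\nu(\varphi)$ by $\nu_z$.}
We claim that
\begin{equation}\label{eq:phiz}
\int_\UU|\varphi-\theta(z/\eps)|^2\le C\ell^2 .
\end{equation}
On almost every ray, $\int|\varphi-\theta(\frac{s-h}\eps)|^2ds\le Ck$. This follows
from Lemma~\ref{lem:profile} if $k\le k_0$ and is trivial otherwise. Next,
\[
\int\big|\theta(\tfrac{s-h}\eps)-\theta(\tfrac{s-h_\ell}\eps)\big|^2ds\le4|h-h_\ell| .
\]
Integrating \eqref{eq:moll} over $\lambda\in(0,\ell)$ and using \eqref{eq:r2}, we
find $\|h-h_\ell\|_{L^1}\le C\ell\|\nabla h\|_{L^1}\le C\ell^2$. Finally,
$|s-h_\ell-z|=|\tilde h(y,z)-\tilde h(y,0)|\le\min\{CN,\frac14\}|z|$. By the decay
of $\theta'$, this gives $|\theta(\frac{s-h_\ell}\eps)-\theta(\frac z\eps)|\le CN$.
These three bounds prove \eqref{eq:phiz}.

\textit{Step 4: Proof of \eqref{eq:w2}.}
Outside $\UU$ we have $w=0$, and \eqref{eq:c3} gives the required bound. In $\UU$
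we may replace $\nu(\varphi)$ by $\nu_z$, thanks to \eqref{eq:phiz} and
\eqref{eq:w1}. By \eqref{eq:Dv}, \eqref{eq:gradw} and \eqref{eq:nuz}, the terms
containing $\ta$ cancel up to $O(N)$, and
\[
2\nu_zD(v+w)-2\nu_\chi Dv=(\nu_z-\nu_\chi)(2a\,\mathrm{Id}+\zeta\mathbb M)+O(N).
\]
Here we also used $1-\zeta\le C|s|$. The term $O(N)$ contributes at most
$C\ell\|\nabla X\|$. The multiple of the identity drops out because $\div X=0$.
In the remaining term we integrate by parts. As $\mathbb M\no=0$, the jump of
$\nu_\chi$ does not contribute, and
\[
\int_\UU(\nu_z-\nu_\chi)\zeta\mathbb M:\nabla X=-\int_\UU X\cdot
\big(\zeta\mathbb M\nabla\nu_z+(\nu_z-\nu_\chi)\div(\zeta\mathbb M)\big).
\]
For the same reason $\mathbb M\nabla z=\mathbb M\nabla(z-s)$, so
$|\mathbb M\nabla\nu_z|\le CN\eps^{-1}\theta'(z/\eps)$. Together with
\eqref{eq:nuz}, this bounds the last integral by $C\int_\Sigma NX^*$. We conclude
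by \eqref{eq:r3}.
\end{proof}

We turn to the dependence on time. Let $[0,T_1]$ be an interval on which
\eqref{eq:reg} holds. We have $h\in W^{1,1}(0,T;L^2(\Sigma))$, so
$\tilde h\in W^{1,1}(0,T;C^i)$ for every $i$. It follows that
$w\in W^{1,1}(0,T_1;L^2)\cap L^\infty(0,T_1;W^{1,\infty})$. We call
$t\in[0,T_1]$ a \emph{good time} if
\[
F\le\gamma\ell^2\qquad\text{and}\qquad\|u\|\le2\ell ,
\]
and we abbreviate
\[
\Xi:=\ell+\|\nabla u\|+\sqrt{m\DD} .
\]

\begin{lemma}\label{lem:wt}
At almost every good time,
$\big|\int_\Omega u\cdot(\partial_tw+(v\cdot\nabla)w)\big|\le C\ell\,\Xi$.
\end{lemma}

\begin{proof}
Let $B:=\partial_t\Psi$, viewed as a smooth field on $\UU$. A dot denotes the
derivative $\partial_t+B\cdot\nabla$ at fixed $(y,s)$. Note that
$B\cdot\no=-\partial_ts$. An integration by parts shows
$|\int_\Omega u\cdot((v-B)\cdot\nabla)w|\le C\|\nabla u\|\|w\|\le C\ell\,\Xi$.
It therefore suffices to prove $\|\dot w\|\le C\Xi$.

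\textit{Step 1: The time derivative of the height.}
We claim that $\partial_th=f_1+f_2+\div_\Sigma f_3$, where
\begin{equation}\label{eq:dec}
\|f_1\|_{L^2(\Sigma)}\le C\Xi,\qquad
\|f_2\|_{L^1(\Sigma)}+\|f_3\|_{L^2(\Sigma)}\le C\sqrt\ell\,\Xi .
\end{equation}
By \eqref{eq:AC},
$c_0\partial_th=\int\zeta\big((v_\eps-B)\cdot\nabla\psi+\frac m\eps\omega H_\eps\big)ds$.
From \eqref{eq:transp}, \eqref{eq:c1}, \eqref{eq:c2} and \eqref{eq:X0} we get
\begin{align}
(v-B)\cdot\nabla\psi&=m_0X_0\cdot\nabla\psi+O\big(\omega\sqrt{e/\eps}\big),\notag\\
\frac m\eps\omega H_\eps&=\frac m\eps\omega\HH-mX_0\cdot\nabla\psi
+O\big(\omega\sqrt{e/\eps}\big).\label{eq:mob}
\end{align}
We have $\int\zeta X_0\cdot\nabla\psi\,ds=b\int\zeta^2\partial_s\psi\,ds=O(1)$.
Put $\mathfrak d(y)^2:=\frac{m^2}\eps\int\HH^2ds$, so that
$\int_\Sigma\mathfrak d^2\le Cm\DD$. Then \eqref{eq:r1}, \eqref{eq:r2} and
\eqref{eq:w1} yield
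\[
c_0\partial_th=\int\zeta\,u\cdot\nabla\psi\,ds
+O\big(|m-m_0|+N+\sqrt k+\mathfrak d\big)+O\big(k+\sqrt k\,\mathfrak d\big).
\]
We assign the first error to $f_1$ and the second to $f_2$. To treat the integral,
we test it with $f\in C^1(\Sigma)$ and use $\div u=0$:
\[
\int_\Sigma f\int\zeta\,u\cdot\nabla\psi\,ds\,dy
=c_0\int_\Sigma f\,(u\cdot\no)|_{s=0}\,dy
-\int_\UU(\psi-c_0\chi)\,u\cdot\nabla\frac{f\zeta}J\,dx .
\]
The terms without a derivative of $f$ contribute $O(u^*)$ to $f_1$. The others
define $f_3$, and $|f_3|\le Cu^*\min\{1,\sqrt k\}$ by \eqref{eq:r1}. Hence
$\int_\Sigma|f_3|^2\le C\int_\Sigma(u^*)^2\sqrt k\le C\ell\|\nabla u\|^2$ by
\eqref{eq:r3}. This proves \eqref{eq:dec}.

\textit{Step 2: The time derivative of the corrector.}
In the coordinates $(y,s)$, the field $w$ is a linear combination of $\Phi$ and
$\partial_{y,s}\Phi$ with smooth coefficients. Moreover,
\[
\dot\Phi=\Phi_\eps'(z)\dot z,\qquad
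\dot z=-\frac{\partial_t\tilde h}{1+\partial_z\tilde h},\qquad
\partial_t\tilde h=(\partial_th)_\lambda+\frac{\ell\ell'}\lambda\partial_\lambda h_\lambda .
\]
Using $|\Phi_\eps'(z)|\le C\lambda$, \eqref{eq:moll} and \eqref{eq:ht}, we obtain
\[
|\dot w|\le C\big(N+|(\partial_th)_\lambda|
+\lambda|\partial_{y,\lambda}(\partial_th)_\lambda|\big),\qquad\lambda=\lambda(z).
\]
Fix $z$. By the bounds on $K_\lambda$, the $L^2(\Sigma)$-norm of the last two terms
is at most
\[
C\big(\|f_1\|_{L^2}+\lambda^{-(d-1)/2}\|f_2\|_{L^1}+\lambda^{-1}\|f_3\|_{L^2}\big)
\le C\Xi\,\big(1+\sqrt\ell/\lambda\big).
\]
We square this and integrate in the coordinates $(y,z)$, whose Jacobian is
bounded. Since $\int_\R\ell\lambda(z)^{-2}dz=\pi$, the result is
$\|\dot w\|\le C\Xi$.
\end{proof}

\subsection{The corrector for the stretching of the profile}
The term $as$ in \eqref{eq:transp} will produce the contribution $L[as]$. For it,
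\eqref{eq:L1} only gives a bound of order $\sqrt F$, so it has to be combined with
the dissipation $\DD$.

Let $R:=C_*(1+|\log\kappa|)$, where the constant $C_*\ge1$ is so large that
\begin{equation}\label{eq:R}
\int_{|\rho|\ge R}(1+\rho^2)\theta'(\rho)^2\,d\rho\le\kappa^2 .
\end{equation}
Since $\kappa\le1$ and $\eps^2\le M\kappa$, we have $(\eps+\kappa)R^2\le C$. We use
this bound repeatedly. Let $\tau(\rho):=\max\{-R,\min\{\rho,R\}\}$ and
$\bar\tau:=1+|\tau|$. For $\sigma\in[-1,1]$ define
\[
g(\sigma):=\tau(\theta^{-1}(\sigma))\,\omega(\sigma),\qquad
G(\sigma):=\int_{-1}^\sigma g,\qquad
\alpha:=\int_\R\rho^2\theta'(\rho)^2\,d\rho .
\]
The function $g$ is odd, so $G(\pm1)=0$. With $A:=\zeta a$ we set
\begin{gather*}
Y:=A\,g(\varphi),\qquad P:=\int_\Omega\Big(\HH+\frac\eps mY\Big)Y\,dx,\\
\CC:=\frac\kappa\eps\int_\Omega A\,G(\varphi)\,dx+\kappa\alpha\int_{\II(t)}a\,dS .
\end{gather*}
To motivate these definitions, note that a profile which keeps its shape in the
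straining flow has $\HH\approx-\frac\eps mY$. The quantity $P$ measures the
deviation from this relation. It will turn out to be $-\CC'$, up to admissible
errors.

\begin{lemma}\label{lem:conc}
Let $Q$ be one of the functions $G$, $\omega g$, $g^2$, $\omega^2$, and let $c_Q$
be $-\alpha$, $0$, $\alpha$, $c_0$, respectively. If
$\|f\|_{W^{1,\infty}(\UU)}\le C$, then
\begin{equation}\label{eq:conc}
\frac1\eps\int_\UU fQ(\varphi)\,dx=c_Q\int_{\II(t)}f\,dS+O\big(\kappa+\sqrt F+R^2F\big).
\end{equation}
Moreover, for a.e.\ $y$, all $\sigma\in[-1,1]$ and all $\rho\in\R$,
\begin{gather}
\frac1\eps\int|Q(\varphi)|\,ds\le C(1+R^2k),\qquad
|G(\sigma)|^{p/(p-1)}\le C\omega(\sigma)^2,\label{eq:G}\\
|g(\sigma)-g(\theta(\rho))|\le C\bar\tau(\rho)\,|\sigma-\theta(\rho)| .\label{eq:g}
\end{gather}
\end{lemma}

\begin{proof}
Put $l(\sigma):=\log\frac2{1-|\sigma|}$, so that $l(\theta(\rho))$ is comparable to
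$1+|\rho|$. We have $g'=\tau'(\theta^{-1})+\tau(\theta^{-1})\omega'$, and therefore
\[
|g'|+|g|/\omega+|G|/\omega^2\le C\min\{R,l\}\qquad\text{on }(-1,1).
\]
This gives the second bound in \eqref{eq:G}. It also gives $|Q|\le CR^2\omega^2$
and $|Q(\theta(\rho))|\le C\exp(-c|\rho|)$. By concavity of $1-|\cdot|$,
\[
l\big((1-\mu)\theta(\rho)+\mu\sigma\big)\le l(\theta(\rho))-\log(1-\mu),
\qquad0\le\mu<1 .
\]
Integrating $g'$ along this segment proves \eqref{eq:g}.

Consider a ray with $k\le k_0$, and let $\rho$ and $j$ be as in
Lemma~\ref{lem:profile}. By \eqref{eq:g}, we have $|g|\le C\bar\tau(\rho)(\theta'(\rho)+j)$
between $\theta(\rho)$ and $\varphi$. Hence
\[
|Q(\varphi)-Q(\theta(\rho))|\le C\bar\tau(\rho)^2(\theta'(\rho)+j)\,j ,
\]
and so $\frac1\eps\int|Q(\varphi)-Q(\theta(\rho))|\,ds\le C(\sqrt k+R^2k)$. In
$\frac1\eps\int fJ\,Q(\theta(\rho))\,ds$ we may replace $fJ$ by its value at $s=0$
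and extend the integral to $\R$. The error is at most $C(|h|+\eps)\le C\sqrt k$.
Finally, $\int_\R Q(\theta)\,d\rho=c_Q+O(\kappa)$. This follows from \eqref{eq:R},
from the oddness of $\omega g$, and from
$\int_\R G(\theta)\,d\rho=-\int_\R\rho\,\tau\,(\theta')^2d\rho$.

On a ray with $k>k_0$, both $\frac1\eps\int|Q(\varphi)|\,ds$ and $|c_Q|$ are at most
$CR^2k$, by \eqref{eq:r1}. The first bound in \eqref{eq:G} follows, and
integration over $\Sigma$ gives \eqref{eq:conc}.
\end{proof}

\begin{lemma}\label{lem:stretch}
For almost every time,
\begin{align}
-\DD-L[as]&\le-c\,m\DD+C(F+\kappa),\label{eq:s1}\\
-\DD-L[as]&\le-c\,m\DD+P+C(F+\kappa^2).\label{eq:s2}
\end{align}
\end{lemma}

\begin{proof}
\textit{Step 1: Lipschitz truncation of the height.}
We use the standard truncation, as in \cite[Section~6.6]{EG}. Let $\mathcal G$ be
the set of common Lebesgue points of $h$ and $k$ at which $\MM k\le k_0$. On
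$\mathcal G$ we have $k\le k_0$, and $\MM|\nabla h|\le C$ by \eqref{eq:r2}. The
weak type estimate gives
\begin{equation}\label{eq:bad}
\int_{\Sigma\setminus\mathcal G}(1+k)\le CF .
\end{equation}
For Lebesgue points with $|y-y'|\le\delta$ one has
\[
|h(y)-h(y')|\le C|y-y'|\big(\MM|\nabla h|(y)+\MM|\nabla h|(y')\big).
\]
As $h$ is bounded, $h|_{\mathcal G}$ has an extension $h^\sharp$ with
$\|h^\sharp\|_{W^{1,\infty}(\Sigma)}\le C$. Put
$N^\sharp:=|h^\sharp|+|\nabla h^\sharp|$. Since $\nabla h^\sharp=\nabla h$ a.e.\ on
$\mathcal G$, we have $N^\sharp\le C\sqrt k$ a.e.\ there. Hence
$\int_\Sigma(N^\sharp)^2\le CF$.

\textit{Step 2: Testing with a dilation of the layer.}
The field $X_1:=\eps\tau\big(\frac{s-h^\sharp}\eps\big)A\no$ satisfies
$|\nabla X_1|\le C$. For $f:=as-X_1\cdot\no$ we have
\[
|f|+|\nabla f|\le C\big(|s|+N^\sharp+\mathbf 1_{\{|s-h^\sharp|\ge\eps R\}}\big).
\]
Lemma~\ref{lem:profile}, \eqref{eq:R}, \eqref{eq:r1} and \eqref{eq:bad} show that
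the integral of $\omega^2/\eps$ over $\UU\cap\{|s-h^\sharp|\ge\eps R\}$ is at most
$C(F+\kappa^2)$. Thus $L[f]=O(F+\kappa^2)$ by \eqref{eq:L1} and \eqref{eq:L2}. With
$Y_1:=X_1\cdot\nabla\varphi$, formula \eqref{eq:var} gives
\begin{equation}\label{eq:LY}
L[as]=\int_\Omega\HH\,Y_1+O(F+\kappa^2).
\end{equation}

On the rays through $\mathcal G$ we have
$Y_1-Y=A(\tau(\rho)\eps\partial_s\varphi-g(\varphi))$ and
$g(\theta(\rho))=\tau(\rho)\theta'(\rho)$. So \eqref{eq:g} implies
$|Y_1-Y|\le C\bar\tau j$ and $|Y|\le C\bar\tau(\theta'+j)$ there. On the other rays
we use $|Y|+|Y_1|\le CR(\omega+\eps|\nabla\varphi|)$ and \eqref{eq:bad}. This gives
\begin{equation}\label{eq:YY}
\frac1\eps\int_\Omega|Y_1-Y|^2\le CR^2F,\qquad
\frac1\eps\int_\Omega|Y||Y_1-Y|\le C(\sqrt F+R^2F).
\end{equation}

\textit{Step 3: Completing the square.}
Let $\widehat\DD:=\frac m\eps\int_\Omega(\HH+\frac\eps mY)^2$. Expanding, we find
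\begin{equation}\label{eq:square}
\DD=\widehat\DD-2P+\frac\eps m\int_\Omega Y^2,\qquad
-\DD-\int_\Omega\HH\,Y=-\widehat\DD+P .
\end{equation}
Writing $\HH=(\HH+\frac\eps mY)-\frac\eps mY$ and using \eqref{eq:YY}, we get
\[
\Big|\int_\Omega\HH(Y_1-Y)\Big|
\le C\big(\kappa R^2\widehat\DD F\big)^{1/2}+C\kappa(\sqrt F+R^2F)
\le\tfrac12\widehat\DD+C(F+\kappa^2).
\]
Together with \eqref{eq:LY} and \eqref{eq:square}, this shows
\[
-\DD-L[as]\le-\tfrac12\widehat\DD+P+C(F+\kappa^2).
\]
By \eqref{eq:G}, $\frac1\eps\int_\Omega Y^2\le C(1+R^2F)$. Since $\eps^2\le F$, it
follows that $m\DD\le2m\widehat\DD+2\eps\int_\Omega Y^2\le2M\widehat\DD+CF$. This
proves \eqref{eq:s2}. For \eqref{eq:s1} we use in addition
$P\le\frac14\widehat\DD+\frac\eps m\int_\Omega Y^2\le\frac14\widehat\DD+C(\kappa+F)$.
\end{proof}

\begin{lemma}\label{lem:C}
The function $\CC$ is absolutely continuous, and
\begin{equation}\label{eq:C1}
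|\CC|\le C\kappa\big(\kappa+\sqrt F+R^2F\big).
\end{equation}
If $\kappa^p\ell^{p-2}\le\eps$, then $|P+\CC'|\le C\ell\,\Xi$ at almost every good
time.
\end{lemma}

\begin{proof}
Absolute continuity follows from $\varphi\in W^{1,1}(0,T;L^2)$, and \eqref{eq:C1}
follows from \eqref{eq:conc}.

\textit{Step 1: The cancellation.}
Apply \eqref{eq:conc} with $Q=\omega g$ and $Q=g^2$. At a good time this gives
\begin{equation}\label{eq:P}
\begin{aligned}
P&=\int_\Omega H_\eps Y+\int_\Omega A(\div\xi)\,\omega g(\varphi)
+\frac\kappa\eps\int_\Omega Y^2\\
&=\int_\Omega H_\eps Y+\kappa\alpha\int_{\II(t)}a^2\,dS+O(\ell^2).
\end{aligned}
\end{equation}
By \eqref{eq:AC}, $\div v_\eps=0$ and $\kappa m=\eps^2$,
\[
\CC'=-\int_\Omega H_\eps Y
+\frac\kappa\eps\int_\Omega G(\varphi)(\partial_tA+v\cdot\nabla A)
+\kappa\alpha\frac d{dt}\int_{\II(t)}a\,dS+Z,
\]
where $Z:=\frac\kappa\eps\int_\Omega G(\varphi)(u+w)\cdot\nabla A$. On $\II(t)$ we
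have $\partial_sA=0$. So the transport theorem and the surface divergence theorem
read
\begin{align*}
\frac d{dt}\int_{\II(t)}a\,dS&=\int_{\II(t)}\partial_tA+abV_\II\,dS,\\
\int_{\II(t)}v\cdot\nabla A\,dS&=\int_{\II(t)}a^2+ab\,v\cdot\no\,dS .
\end{align*}
We insert these identities, \eqref{eq:conc} with $Q=G$, and
$v\cdot\no-V_\II=m_0b$. The result is
\[
\CC'=-\int_\Omega H_\eps Y-\kappa\alpha\int_{\II(t)}a^2+m_0ab^2\,dS+Z+O(\ell^2).
\]
Here $\kappa m_0\le\eps^2+\kappa|m-m_0|\le C\ell^2$. Adding \eqref{eq:P}, we obtain
$P+\CC'=Z+O(\ell^2)$.

\textit{Step 2: The estimate for $Z$.}
By \eqref{eq:G} and \eqref{eq:w1}, the part of $Z$ containing $w$ is at most
$C\kappa\int_\Sigma(1+R^2k)N\le C\ell^2$. The part containing $u$, restricted to
the rays with $k\le k_0$, is at most
$C\kappa\int_\Sigma(1+R^2\sqrt k)u^*\le C\ell\|\nabla u\|$. Let $\UU'$ be the union
of the remaining rays. Then $\int_{\UU'}\omega^2\le C\eps F$ by \eqref{eq:r1}.
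H\"older's inequality, \eqref{eq:G} and the embedding $H^1\subset L^p$ give
\[
\frac\kappa\eps\int_{\UU'}|G(\varphi)||u|
\le C\frac\kappa\eps(\eps\ell^2)^{1-1/p}\|\nabla u\|
=C\Big(\frac{\kappa^p\ell^{p-2}}\eps\Big)^{1/p}\ell\,\|\nabla u\| .\qedhere
\]
\end{proof}

The last estimate is the only reason for condition \eqref{eq:cond}.

\section{Estimate on the time evolution of the relative energy}\label{sec:evol}

The following computation is that of \cite{HL}, with $v+w$ as the comparison
velocity. Recall that \eqref{eq:reg} is assumed on $[0,T_1]$.

\begin{proposition}\label{prop}
Put $\hat v:=v+w$. For a.e.\ $t\in(0,T_1)$,
\begin{equation}\label{eq:REI}
\Big[\frac12\|u\|^2+\int_\Omega e\Big]_0^t\le\int_0^t\mathcal R\,dt',
\end{equation}
where $\mathcal R\in L^1(0,T_1)$ is given by
\begin{align*}
\mathcal R:={}&-\int_\Omega2\nu(\varphi)|Du|^2-\DD\\
&-\int_\Omega u\cdot\big(\partial_tw+(v\cdot\nabla)w\big)
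-\int_\Omega u\cdot((u+w)\cdot\nabla)\hat v\\
&-\int_\Omega\big(2\nu(\varphi)D\hat v-2\nu_\chi Dv\big):\nabla u
+\int_\Omega(\psi-c_0\chi)\,u\cdot\nabla\div\xi\\
&+\frac m\eps\int_\Omega\HH\,\omega\div\xi
-\int_\Omega\HH\,\hat v\cdot\nabla\varphi-L[\partial_ts].
\end{align*}
At almost every good time,
\begin{equation}\label{eq:Rbound}
\mathcal R\le-c\|\nabla u\|^2-\DD-L[as]+C\ell\,\Xi .
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1: The kinetic energy.}
We take $X=\hat v$ in \eqref{eq:weakmom} and rewrite the capillary term by
\eqref{eq:stress}. We subtract the result from \eqref{eq:energy} and add
\[
\Big[\frac12\|\hat v\|^2\Big]_0^t=\int_0^t\!\!\int_\Omega
\hat v\cdot\big(\partial_t\hat v+(v_\eps\cdot\nabla)\hat v\big).
\]
This gives
\begin{equation}\label{eq:e1}
\begin{aligned}
&\Big[\frac12\|u\|^2+\int_\Omega e+\xi\cdot\nabla\psi\Big]_0^t\\
&\le-\int_0^t\!\!\int_\Omega u\cdot\big(\partial_t\hat v+(v_\eps\cdot\nabla)\hat v\big)
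+2\nu(\varphi)Dv_\eps:Du+H_\eps\hat v\cdot\nabla\varphi+\frac m\eps H_\eps^2 .
\end{aligned}
\end{equation}
Since $\div\xi=-H_\II$ on $\II(t)$, the limit system implies
\begin{equation}\label{eq:e2}
0=\int_\Omega X\cdot\big(\partial_tv+(v\cdot\nabla)v\big)+2\nu_\chi Dv:DX
-c_0\chi\,X\cdot\nabla\div\xi
\end{equation}
for all solenoidal $X\in H^1_0(\Omega;\R^d)$.

\textit{Step 2: The interfacial energy.}
We have $-\int_\Omega\xi\cdot\nabla\psi=\int_\Omega\psi\div\xi$. By \eqref{eq:AC},
\eqref{eq:var} and $\div u=0$,
\begin{equation}\label{eq:e3}
-\frac d{dt}\int_\Omega\xi\cdot\nabla\psi=-L[\partial_ts]
+\int_\Omega\psi\,u\cdot\nabla\div\xi
-\omega(\div\xi)\Big(\hat v\cdot\nabla\varphi+\frac m\eps H_\eps\Big).
\end{equation}
We add to \eqref{eq:e1} the time integrals of \eqref{eq:e3} and of \eqref{eq:e2}
with $X=u$. Then \eqref{eq:REI} follows from the identities
$H_\eps\HH=\HH^2-\HH\omega\div\xi$ and
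\[
\partial_t\hat v+(v_\eps\cdot\nabla)\hat v-\partial_tv-(v\cdot\nabla)v
=\partial_tw+(v\cdot\nabla)w+((u+w)\cdot\nabla)\hat v .
\]

\textit{Step 3: Proof of \eqref{eq:Rbound}.}
For the first line of $\mathcal R$, note that $2\|Du\|^2=\|\nabla u\|^2$. The four
integrals in the second and third lines are $O(\ell\,\Xi)$, by
Lemma~\ref{lem:wt}, \eqref{eq:w1}, \eqref{eq:w2} and \eqref{eq:r3}, respectively.
Since $|\nabla\hat v|\le C$, Lemma~\ref{lem:var} and \eqref{eq:transp} show that
the last line equals
\[
(m-m_0)L[b]-L[as]-L[r+w\cdot\no]+O(\ell\,\Xi).
\]
Here $(m-m_0)L[b]=O(\ell^2)$ by \eqref{eq:L1} and \eqref{eq:ell}. Finally,
$L[r+w\cdot\no]=O(F)$ by \eqref{eq:L1}, \eqref{eq:L2} and \eqref{eq:w1}.
\end{proof}

\section{Time evolution of the error in the phase indicators}\label{sec:vol}

\begin{lemma}\label{lem:vol}
The function $\Ev$ is absolutely continuous, and $\Ev'\le C\ell\,\Xi$ at almost
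every good time.
\end{lemma}

\begin{proof}
As $0\le\psi\le c_0$, we have $\Ev=\int_\Omega(\psi-c_0\chi)\vartheta$. The weight
$\vartheta$ vanishes on the interface. Hence \eqref{eq:AC} and $\div v_\eps=0$ give
\[
\Ev'=\int_\Omega(\psi-c_0\chi)(\partial_t\vartheta+v_\eps\cdot\nabla\vartheta)
-\frac m\eps\int_\Omega\vartheta\,\omega H_\eps .
\]
Replacing $v_\eps$ by $v$ costs $O(\ell\,\Xi)$, by \eqref{eq:r1}, \eqref{eq:r3} and
\eqref{eq:w1}. By \eqref{eq:transp},
$\partial_t\vartheta+v\cdot\nabla\vartheta=m_0\div(\vartheta X_0)+O(|\vartheta|)$.
So the first integral equals
$-m_0\int_\Omega\vartheta X_0\cdot\nabla\psi+O(\ell\,\Xi)$. In the second integral
we use \eqref{eq:mob}, which holds throughout $\Omega$, and the bound
$|\vartheta|\omega\le C\sqrt{\eps e}$. We arrive at
\[
\Ev'=(m-m_0)\int_\Omega\vartheta X_0\cdot\nabla\psi
+O\big(F+\sqrt{m\DD F}+\ell\,\Xi\big).
\]
The remaining integral is at most
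$C\int_\Omega\sqrt{\eps e}\,|\nabla\varphi|\le C\sqrt F$ in absolute value.
\end{proof}

\section{Proof of main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
We prove both estimates at once. For \eqref{eq:main1}, let
$\ell_*^2:=\ell_0^2+\kappa$ and $\CC_*:=0$. For \eqref{eq:main2}, let
$\ell_*:=\ell_0$ and $\CC_*:=\CC$.

\textit{Step 1: Choice of the length scale.}
By \eqref{eq:energy}, all quantities to be estimated are at most
$C(1+\ell_0^2)$. We may therefore assume that $\ell_*$ is smaller than any given
constant. Put
\[
\ell(t)^2:=\Lambda\exp(\Lambda t)\,\ell_*^2,
\]
where the constant $\Lambda\ge4/\gamma$ will be fixed in Step~3. Condition
\eqref{eq:ell} holds once $\ell_*$ is small in terms of $\Lambda$. In the second
case we have $\kappa^p\ell^{p-2}\le\eps$, provided the constant in \eqref{eq:cond}
is large in terms of $\Lambda$. Since $\kappa\le\ell_*$ is small, so is
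$\kappa R^2$. Thus \eqref{eq:C1} gives $|\CC_*|\le\frac12F+C_1\kappa^2$.

Let $[0,T_1]$ be the largest initial subinterval of $[0,T]$ on which
\eqref{eq:reg} holds. The map $t\mapsto\tilde h\in C^1$ is continuous, and
$F(0)\le\ell_*^2\le\gamma\ell(0)^2$. So $T_1>0$ by Lemma~\ref{lem:w}. The same
lemma gives $\|w(0)\|^2\le CF(0)$.

\textit{Step 2: A differential inequality.}
On $[0,T_1]$ define $\mathcal E:=\frac12\|u\|^2+F$ and the absolutely continuous
function
\[
\mathcal Y(t):=\mathcal E(0)+\CC_*(0)+C_1\kappa^2
+\int_0^t\mathcal R+\Ev'+\CC_*'\,dt' .
\]
Then $\mathcal Y(0)\le C_2\ell_*^2$. By \eqref{eq:REI},
\[
\tfrac12\mathcal E\le\mathcal E+\CC_*+C_1\kappa^2\le\mathcal Y
\qquad\text{a.e.\ in }(0,T_1).
\]
Hence almost every time with $\mathcal Y\le\frac\gamma2\ell^2$ is good. At such
times we apply \eqref{eq:Rbound} and Lemma~\ref{lem:vol}. In the first case we
combine them with \eqref{eq:s1}, and in the second with \eqref{eq:s2} and
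Lemma~\ref{lem:C}. In both cases,
$\mathcal Y'\le-c(\|\nabla u\|^2+m\DD)+C\ell\,\Xi$. By Young's inequality,
\[
\mathcal Y'+c\big(\|\nabla u\|^2+m\DD\big)\le C_3\ell^2 .
\]
The constants $c$, $C_2$ and $C_3$ do not depend on $\Lambda$.

\textit{Step 3: Continuation.}
Fix $\Lambda:=4(1+C_2+C_3)/\gamma$. If $\mathcal Y\le\frac\gamma2\ell^2$ on
$[0,t]$, then Step~2 gives
\begin{equation}\label{eq:final}
\mathcal Y(t)+c\int_0^t\|\nabla u\|^2+m\DD\,dt'
\le\frac{C_2+C_3}\Lambda\,\ell(t)^2\le\frac\gamma4\ell(t)^2 .
\end{equation}
This bound holds at $t=0$, so by continuity it holds on all of $[0,T_1]$. In
particular, $F\le\gamma\ell^2$ a.e.\ on this interval. By Lemma~\ref{lem:w} and
continuity, $\|\tilde h\|_{C^1}\le\delta/2$ on $[0,T_1]$. Hence $T_1=T$.

Finally, $v_\eps-v=u+w$ and $\|w\|^2\le CF$. Therefore
$E+\Ev\le C\mathcal E\le C\ell_*^2$ a.e. If $\nu$ is constant, then
$\|\nabla w\|^2\le CF$, and \eqref{eq:final} also gives the gradient estimate.
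\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Constants may now also depend on $C_0$ and $\beta$.

\textit{Step 1: Upper bounds.}
By Lemma~\ref{lem:rays}, $\Err^2\le C\operatorname{ess\,sup}(\eps^2+E+\Ev)$. The
upper bound in i) follows from the remark after Theorem~\ref{thm}, and ii) follows
from \eqref{eq:main1}. In iii) we have $\eps=\sqrt{m\kappa}$, so
$\ell_0\le C(m+\kappa)$. If $\beta\le1$, then $\kappa\le\eps$, and \eqref{eq:cond}
holds for small $\eps$. If $\beta>1$, then $\ell_0\le C\kappa$, and \eqref{eq:cond}
holds for small $\eps$ as soon as $(2-\beta)(2p-2)>1$. We take $p$ large if $d=2$
and $p=6$ if $d=3$. Then \eqref{eq:main2} gives the upper bound.

\textit{Step 2: The lower bound $c\eps$.}
We have
\begin{equation}\label{eq:area}
\int_\Omega\xi\cdot\nabla\psi=c_0|\II(t)|-\int_\Omega(\psi-c_0\chi)\div\xi .
\end{equation}
We may assume that $\Err$ is small, so this quantity is at least $c$. By
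\eqref{eq:energy}, it is also at most $C(\int_\Omega\omega^2/\eps)^{1/2}$. Hence
$\int_\Omega\omega^2\ge c\eps$, and \eqref{eq:c3} gives $\Err\ge c\eps$.

\textit{Step 3: A lower bound for the Allen--Cahn dissipation.}
From now on we are in case iii), with $\eps$ small. By the proof of
Theorem~\ref{thm}, almost every time is good, $\ell\le C\ell_0$, and
$\int_0^T\Xi^2\,dt\le C\ell_0^2$. We expand
\[
\frac m\eps\int_\Omega H_\eps^2=\DD-\frac{2m}\eps\int_\Omega\HH\,\omega\div\xi
+\frac m\eps\int_\Omega\omega^2(\div\xi)^2 .
\]
Since $m\le\ell$, the middle term is $O(\ell\,\Xi)$ by \eqref{eq:curv} and
\eqref{eq:L1}. Since $mR^2\le C$, the last term equals
$mc_0\int_{\II(t)}H_\II^2\,dS+O(\ell^2)$ by \eqref{eq:conc}. For the first term,
\eqref{eq:square}, \eqref{eq:conc} and Lemma~\ref{lem:C} give
\[
\DD\ge2\CC'+\kappa\alpha\int_{\II(t)}a^2\,dS-C\ell\,\Xi .
\]
By \eqref{eq:C1} and continuity, $|\CC|\le C\ell_0^2$ on $[0,T]$. Hence
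\begin{equation}\label{eq:low}
\int_0^T\!\!\int_\Omega\frac m\eps H_\eps^2
\ge\int_0^T\!\!\int_{\II(t)}c_0mH_\II^2+\alpha\kappa a^2\,dS\,dt-C\ell_0^2 .
\end{equation}

\textit{Step 4: Comparison of the energy balances.}
The limit solution with $m_0=0$ satisfies
\[
\Big[\frac12\|v\|^2+c_0|\II|\Big]_0^t+\int_0^t\!\!\int_\Omega2\nu_\chi|Dv|^2=0 .
\]
We subtract this identity from \eqref{eq:energy}. By \eqref{eq:area}, the
difference of the two energies is
\[
\tfrac12\|v_\eps\|^2-\tfrac12\|v\|^2+\int_\Omega e-\int_\Omega(\psi-c_0\chi)\div\xi .
\]
It is $O(\eps)$ at time zero, and at least $-C\,\Err$ at almost every time. For
the viscous terms, Young's inequality gives
\begin{align*}
\nu(\varphi)|Dv_\eps|^2&\ge2\nu_\chi Dv:Dv_\eps-\frac{\nu_\chi^2}{\nu(\varphi)}|Dv|^2\\
&\ge\nu_\chi|Dv|^2+2\nu_\chi Dv:D(v_\eps-v)-C|\varphi-(2\chi-1)| .
\end{align*}
By \eqref{eq:e2} with $X=v_\eps-v$, the integral of the middle term is $O(\Err)$.
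Furthermore, $|\varphi-(2\chi-1)|\le C(|\psi-c_0\chi|+\omega)$ and
$\int_\Omega\omega\le C(\eps+\sqrt{\eps F})$. The latter bound follows from
Lemma~\ref{lem:profile} on rays with $k\le k_0$, from \eqref{eq:r1} on the other
rays, and from \eqref{eq:c1} outside $\UU$. Letting $t\uparrow T$, we obtain
\[
\int_0^T\!\!\int_\Omega\frac m\eps H_\eps^2\le C\big(\Err+\eps+\sqrt\eps\,\ell_0\big).
\]
We combine this with \eqref{eq:low}, Step~2 and $\ell_0\le C(m+\kappa)$. As
$\eps\to0$,
\[
m\int_0^T\!\!\int_{\II(t)}H_\II^2\,dS\,dt
+\kappa\int_0^T\!\!\int_{\II(t)}(\div_\II v)^2\,dS\,dt
\le C\,\Err+o(m+\kappa).
\]
The first integral is positive, because no closed hypersurface in $\R^d$ is
minimal. If $\beta\le1$, or if $\div_\II v\not\equiv0$, the left-hand side is
therefore at least $c(m+\kappa)$. This proves the lower bound in iii).
\end{proof}

\end{document}
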